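\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\G}{\mathfrak G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\CS}{\mathrm{CS}}

\begin{document}

\title{Local Anomaly Cancellation without Dressing Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which anomalies of a general-relativistic gauge field theory can be cancelled, in all topological sectors, by a local counterterm built from its own bosonic fields and singular only in codimension two of field space.
In even dimension, and for any compact gauge group, they are exactly the integral Chern-Simons anomalies of the group acting faithfully on jets.
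No dressing field is needed, large transformations are included, and the corrected fermionic integrand extends smoothly to all fields. Codimension two is optimal.
The criterion yields explicit divisibility conditions for the Green-Schwarz mechanism, the electroweak model, pure $SU(3)$ gauge theory and two-dimensional gravity.
\end{abstract}

\maketitle

\section{Introduction}

A path integral over physical configurations requires an integrand that is invariant under gauge transformations and diffeomorphisms. Chiral fermions generally spoil this invariance. Which counterterms can restore it depends on the fields from which they are built, and on how singular they may be.

François and Ravera \cite{FR} showed that a dressing field $(\bs\upsilon,\bs u)$, that is, a field-dependent choice of coordinates and internal frame, cancels any anomaly. It does so through a cocyclic dressing $C(\bs\upsilon,\bs u)$ that generalizes the Bardeen-Wess-Zumino term. The existence of the dressing field is, however, a strong hypothesis. The frame $\bs u$ trivializes the gauge bundle, so it exists for no configuration with instanton or monopole charge. In the trivial sector, a frame built from a Higgs doublet fails on an open set of fields, because in four dimensions transverse zeros survive perturbation. Frames built nonlocally from the connection meet the Gribov-Singer obstruction \cite{Singer}, and need not give local counterterms.

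Other approaches leave this gap open. The relational path integral of \cite{AFHM} uses an atlas of frames, but starts from an invariant measure. Wess-Zumino terms of Goldstone fields \cite{DHF,FPPS,Yonekura} match local and global anomalies, provided the order parameter degenerates nowhere. In the other direction, Ferreiro P\'erez characterized cancellation by local counterterms that are regular on \emph{all} fields, and derived no-go theorems for them \cite{FP1,FP2}.

In this letter we remove the hypothesis of \cite{FR} and replace it by a \emph{necessary and sufficient condition}. We allow the counterterm to be singular on a set that generic fields, and generic paths of fields, never meet. An anomaly can then be cancelled precisely when it is an integral Chern-Simons invariant of a group $K$ defined below. This covers theories with no scalar field, and sectors in which no dressing field or Goldstone description exists. If the singular set is made any thinner, only the trivial anomaly can be cancelled.

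We first set up jets and anomalies on field space. We then state the criterion, construct the counterterm, and solve the criterion in examples. The appendices contain a lemma on generic jets and the proofs of necessity and smoothness. We work in Euclidean signature, and all statements concern the integrand of the bosonic path integral. We do not construct the bosonic measure.

\section{Field space, jets and anomalies}

Fix an even dimension $m\geq2$, a compact Lie group $G$, and a real representation $W$ of $G$, possibly zero. A \emph{sector} is a closed connected oriented $m$-manifold $M$ with a principal $G$-bundle $P$, and a spin structure when fermions are present. Its field space $\Phi$ is the convex set of triples $\phi=(g,A,\varphi)$ of a metric, a connection and a $W$-valued scalar. The group $\G$ of all automorphisms of the sector acts on $\Phi$. It comprises diffeomorphisms and gauge transformations, large or small. ``Smooth'' on $\Phi$ means smooth along finite-dimensional families. We write $d$ and $\delta$ for the differentials along $M$ and $\Phi$, and $\bs d$ for the total one.

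Let $N\subset G$ be the kernel of the action on $\mathfrak g\oplus W$, and set
\begin{equation}
K:=SO(m)\times G/N .
\end{equation}
An oriented orthonormal frame at $x\in M$ and a point of $P_x$ determine normal coordinates $y$ and a radial gauge, in which $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$ and
\begin{equation}
h_{\mu\nu}y^\nu=0,\qquad A_\mu y^\mu=0 .
\end{equation}
Let $V_k$ be the vector space of polynomials $(h,A,\varphi)$ of degree $\le k$ obeying these constraints. It encodes the curvatures, the scalars and their covariant derivatives, and $SO(m)\times G$ acts on it through $K$. Taylor expansion defines an equivariant \emph{jet map}
\begin{equation}
\bs j:Q_\phi\to V_k,
\end{equation}
where $Q_\phi$ is the $K$-bundle of frames and points of $P/N$. Subsets of $V_k$ are tacitly pulled back to higher orders.

The bundles $Q_\phi$ assemble into a bundle over $\Phi\times M$ with a $\G$-invariant connection $\bs\omega$. Along $M$ it is given by the Levi-Civita connection and $A$. Along $\Phi$ it moves frames by $\delta e=-\frac12g^{-1}\delta g\,e$ and is trivial on $P$. We use the same symbol before dividing by $N$, and write $\bs F$ for the curvature.

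A \emph{defect locus} is a closed, $K$-invariant, semialgebraic set $\Sigma\subset V_k$ of codimension at least $m+2$. A field is \emph{regular} if none of its jets lies in $\Sigma$. Regular fields form an invariant open set $\Phi_\Sigma$.

\begin{lemma}\label{transv}
A generic $q$-parameter family of fields is regular outside a set of dimension $\le q-2$. Any field or path can be made regular by a small perturbation, leaving it unchanged on a given closed set on which it avoids $\Sigma$. Hence $\Phi_\Sigma$ is dense and path-connected, and in each sector every jet outside $\Sigma$ belongs to a regular field.
\end{lemma}

\begin{proof}
Given a field, use its normal coordinates and radial gauge at $x$. Then $V_k$ is a subspace of the space of all $k$-jets at $x$, and the map from $k$-jets to $V_k$ is the identity on it. This map is therefore a surjective submersion. So the jets sent to $\Sigma$ form a finite union of submanifolds of codimension $\geq m+2$, and Thom's transversality theorem applies.
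\end{proof}

A \emph{local form} of bidegree $(r,s)$ on $M\times\Phi_\Sigma$ is an $r$-form on $M$ that is multilinear and alternating in $s$ variations $\delta\phi$. It depends on finitely many of their covariant derivatives, with coefficients that are smooth equivariant functions on some $V_l\setminus\Sigma$, the same in all sectors. A \emph{local 1-form} on $\Phi_\Sigma$ is the integral over $M$ of a local $(m,1)$-form. These forms are $\G$-invariant, and need not be polynomial.

\subsection{Anomalies and counterterms}

An \emph{anomaly} assigns to each sector a $\G$-equivariant Hermitian line bundle $\LL\to\Phi$, with an invariant unitary connection $\nabla$ of curvature
\begin{equation}\label{curv}
\Omega=\int_M I(\bs F).
\end{equation}
Here $I$ is a fixed invariant polynomial of degree $m/2+1$ for $SO(m)\times G$, which we identify with its real characteristic class. For Weyl fermions in a representation $\rho$, $\LL$ is the determinant line with the Bismut-Freed connection, and $I$ is the part of $\hat A\,\mathrm{ch}(\rho)$ of degree $m+2$ \cite{BF}. The fermion determinant is an invariant section $Z$ of $\LL$. In a trivialization it becomes a function transforming by a cocycle, as in \cite{FR}.

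Let $\Gamma$ be a path from $\phi$ to $\phi^a$, with $a\in\G$. Parallel transport, followed by identification of the end fibers through $a$, defines a holonomy $\hol(\Gamma)\in\RR/\ZZ$. We normalize $\Omega$ so that $\hol(\partial D)=\int_D\Omega$ for a disc $D$. The holonomy records both local and global anomalies.

The pair $(\Gamma,a)$ also defines a mapping torus $M_\Gamma$, which carries a $K$-bundle with connection $\bs\omega$. Each class $\lambda\in H^{m+2}(BK;\ZZ)$ has a Cheeger-Simons character \cite{CS}, whose value on $M_\Gamma$ is the Chern-Simons invariant $\CS_\lambda(M_\Gamma)\in\RR/\ZZ$. Changing the connection from $\omega'$ to $\omega$ changes this invariant by the integral of the transgression form $\Theta(\omega,\omega')$, where $\bs d\Theta=I(F)-I(F')$ if $I$ is the real image of $\lambda$.

\paragraph{Local counterterms.}
A \emph{local counterterm} with defect locus $\Sigma$ is a $\G$-invariant unit section $s$ of $\LL$ over $\Phi_\Sigma$, in every sector, such that
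\begin{equation}\label{def}
\nabla s=-2\pi i\,\beta\,s
\end{equation}
for a local 1-form $\beta$. Then $Z/s$ is an invariant function, whose variation differs from the covariant one by a local current. For $\Sigma=\emptyset$ this is the locality requirement of \cite{FP1}. Equation \eqref{def} implies $\delta\beta=\Omega$ and
\begin{equation}\label{holbeta}
\hol(\Gamma)=\int_\Gamma\beta\mod\ZZ
\end{equation}
for all regular paths. Conversely, suppose \eqref{holbeta} holds. Then $\nabla+2\pi i\beta$ has trivial holonomy along all such paths, and parallel transport of one unit vector over the connected set $\Phi_\Sigma$ gives $s$.

\section{Anomaly cancellation on generic fields}

\begin{theorem}
For any anomaly, the following are equivalent.

\emph{(a)} It has a local counterterm for some defect locus $\Sigma$.

\emph{(b)} There is a class $\lambda\in H^{m+2}(BK;\ZZ)$ with real image $I$ such that, for all paths in all sectors,
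\begin{equation}\label{crit}
\hol(\Gamma)=\CS_\lambda(M_\Gamma).
\end{equation}

When they hold, one has in addition:

\emph{(i)} Let $O_0\subset V_k$ be an invariant open semialgebraic set such that $\lambda$ vanishes in $H_K^{m+2}(O_0;\ZZ)$. Then $\Sigma$ can be chosen disjoint from $O_0$.

\emph{(ii)} There is an invariant potential $\mathcal S=\int_Mf(\bs j)\,\mathrm{vol}_g$, with $f\geq0$ supported in any given neighborhood of $\Sigma$, such that $\Psi=e^{-\mathcal S}s^{-1}$ extends by zero to a smooth section on all of $\Phi$. Thus $Z_{\rm inv}=\Psi Z$ is a smooth invariant function on the whole field space of every sector.

\emph{(iii)} If $\Sigma$ can be taken of codimension at least $m+3$, then $I=0$ and $\hol\equiv0$.
\end{theorem}

The section $\Psi$ takes over the role of $C(\bs\upsilon,\bs u)^{-1}$. Part (iii) shows that the codimension is optimal, and extends the no-go statements for everywhere regular counterterms. Part (i) applies to a small tube around the orbit of any jet on whose stabilizer $\lambda$ vanishes. The counterterm can therefore be made regular around any vacuum whose unbroken group is anomaly free in this sense.

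We prove here that (b) implies (a), together with (i). Appendix \ref{nec} proves the converse and (iii), and Appendix \ref{smooth} proves (ii).

\subsection{Construction of the counterterm}

We treat the jet $\bs j$ as a composite order parameter. A dressing field makes all characteristic classes vanish, but only the class $\lambda$ has to. Since its degree is $m+2$, this can be arranged by removing a set that $M$ does not meet.

\paragraph{The defect locus.}
One may take $O_0=\emptyset$. By Lemma \ref{frames} of Appendix \ref{gen}, for $k$ large $K$ acts freely on $V_k$ outside a closed invariant semialgebraic set $B$ of codimension $\geq m+2$. Let $\pi$ be the projection onto the manifold $X=(V_k\setminus B)/K$, and put $X_0=\pi(O_0\setminus B)$.

Invariant polynomials realize $X$ as a semialgebraic set. By semialgebraic triangulation \cite{BCR}, it is a union of open simplices of a finite complex, with $X_0$ a union of some of them. Let $Y\subset X$ be the union of $X_0$ and of all open simplices of codimension $\leq m+1$. It is open. Put
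\begin{equation}
O=O_0\cup\pi^{-1}(Y),\qquad\Sigma=V_k\setminus O .
\end{equation}
Then $\Sigma$ is a defect locus disjoint from $O_0$. Excision and Poincar\'e duality give
\begin{align}
H_K^{m+2}(O,O_0;\ZZ)&\cong H^{m+2}(Y,X_0;\ZZ)\notag\\
&\cong H^{\rm BM}_{\dim X-m-2}(Y\setminus X_0),
\end{align}
where the last group is Borel-Moore homology with orientation coefficients. It vanishes, because $Y\setminus X_0$ consists of open cells of dimension at least $\dim X-m-1$. Restriction from $O$ to $O_0$ is therefore injective in degree $m+2$, and
\begin{equation}\label{vanish}
\lambda=0\quad\text{in }H_K^{m+2}(O;\ZZ).
\end{equation}

\paragraph{The Wess-Zumino form.}
We now use the description of gauged Wess-Zumino terms by equivariant forms \cite{Witten92,FS}. An equivariant form $T$ on $O$, a $K$-connection $\omega$ and an equivariant map $\sigma$ to $O$ give, by minimal coupling, an ordinary form $T(\sigma,\omega)$ on the base. Let $E$ be a highly connected Stiefel $K$-bundle with the Narasimhan-Ramanan connection, from which every $K$-connection in dimension $m+1$ is pulled back \cite{NR}. By Cartan's theorem \cite{GS}, equivariant forms on $O$ compute the real cohomology of $(E\times O)/K$ in the degrees that concern us.

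By \eqref{vanish}, $I$ is the equivariant differential of a form $T_0$. On $(E\times O)/K$, the character of $\lambda$ minus that defined by $T_0$ is flat and has zero integral class. It is thus given by a real cohomology class \cite{CS}, which we represent by a closed equivariant form $T_1$. With $T=T_0+T_1$, pulling back to a regular mapping torus gives
\begin{equation}
\CS_\lambda(M_\Gamma)=\int_{M_\Gamma}T(\bs j,\bs\omega)\mod\ZZ .
\end{equation}
The 1-form
\begin{equation}
\beta=\int_MT(\bs j,\bs\omega)
\end{equation}
is local, and \eqref{crit} becomes \eqref{holbeta}. This proves (a) and (i). \qed

To exhibit the counterterm in the usual form, identify the frames of all metrics with those of a reference metric by the positive square root, and fix a reference connection $\omega_0$. As $I(F_0)=0$ on $M$, the 1-form $\beta_0=\int_M\Theta(\bs\omega,\omega_0)$ satisfies $\delta\beta_0=\Omega$. There is then a unit section $s_0$ on $\Phi$ with $\nabla s_0=-2\pi i\beta_0s_0$, and $Z_0=Z/s_0$ is the partition function with the consistent anomaly. Up to a constant phase in each sector,
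\begin{equation}\label{WZ}
\begin{aligned}
Z_{\rm inv}&=Z_0\,e^{2\pi ic-\mathcal S},\\
c(\phi)&=\int_{[0,1]\times M}\big(T(\bs j,\bs\omega)-\Theta(\bs\omega,\omega_0)\big).
\end{aligned}
\end{equation}
The integral runs along any regular path from a fixed field to $\phi$. If the anomaly is internal and a dressing field $\bs u$ exists, replacing $T$ by the transgression from the flat connection $\bs u\,\bs d\bs u^{-1}$ recovers the Bardeen-Wess-Zumino term.

\paragraph{An explicit case.}
Suppose $\lambda$ is a multiple of the top Chern class of a unitary representation $\mathcal E$ of rank $m/2+1$. Let $\sigma:V_k\to\mathcal E$ be an equivariant polynomial map whose zero set has codimension $m+2$. Off that set, let $\bs\omega'$ be the connection on $\mathcal E$ that makes $\sigma/|\sigma|$ parallel and is the projection of $\bs\omega$ on its orthogonal complement. The top Chern class of $\bs\omega'$ has zero Cheeger-Simons character, so one may take
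\begin{equation}\label{explicit}
\Sigma=\sigma^{-1}(0),\qquad T=\Theta(\bs\omega,\bs\omega').
\end{equation}
Such singular transgressions are familiar from \cite{HL}.

\paragraph{Weyl fermions.}
Here $\hol(\Gamma)$ is the adiabatic limit of the reduced $\eta$-invariant of $M_\Gamma$, for a suitable spin structure and sign convention \cite{BF}. Suppose that $I$ is the real image of a stable class $\lambda\in H^{m+2}(BSO\times B(G/N);\ZZ)$. By the Atiyah-Patodi-Singer theorem \cite{APS}, $\hol-\CS_\lambda$ then factors through the bordism group $\Omega^{\rm Spin}_{m+1}(BG)$. If this group vanishes, (b) holds. In general the group is finite, since $m+1$ is odd, and $I$ is rational. With the theorem, this gives the following.

\begin{corollary}
Some positive number of copies of a Weyl multiplet admits a local counterterm if and only if $I$ descends to $K$, that is, involves no $U(1)$ factor under which all scalars are neutral. This is always so for semisimple $G$, even with $W=0$.
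\end{corollary}

\section{Discussion}

We solve the criterion in several cases. In each, $\Omega_{m+1}^{\rm Spin}(BG)=0$: this holds for trivial $G$ when $m=2$, and for $U(1)$, $U(2)$ and $SU(n\geq3)$ when $m=4$ \cite{GEM,DL}. So (b) reduces to the integrality of $I$ on $BK$. We use $H^4(BSO(4);\ZZ)=\ZZ p_1\oplus\ZZ e$, with $e$ the Euler class.

\paragraph{Green-Schwarz term across vortices.}
Take $m=4$, $G=U(1)$ and fermions of charges $q_i$. Let the axion be the phase of a scalar of charge one, which is allowed to vanish. Then
\begin{equation}
I=\tfrac16\textstyle\sum_iq_i^3\,c_1^3-\tfrac1{24}\sum_iq_i\,c_1p_1 .
\end{equation}
Since $q^3\equiv q$ mod $6$, a local counterterm exists if and only if $\sum_iq_i\in24\ZZ$. It is then defined in all monopole sectors and in the presence of generic vortices.

\paragraph{Electroweak leptons.}
Take $G=U(2)$, with a Higgs doublet in $\mathcal D=\mathbb C^2$. One lepton generation is $\bar{\mathcal D}\oplus\det\mathcal D$, and $n$ generations have $I=\frac n2c_1c_2$. For a nowhere vanishing Higgs field, any $n$ can be compensated \cite{DHF,Yonekura}. For generic Higgs fields, this is possible if and only if $n$ is even. As $c_1c_2$ is the top Chern class of $\mathcal D\oplus\det\mathcal D$, formula \eqref{explicit} applies with
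\begin{equation}
\sigma=\big(\varphi,\ \epsilon_{ab}\,\Box\varphi^a\,\Box^2\varphi^b\big),
\end{equation}
where $\Box$ is the covariant Laplacian. The zero set has codimension $4+2$, since $\varphi$, $\Box\varphi$ and $\Box^2\varphi$ are independent on $V_4$. The second component of $\sigma$ supplies a hypercharge frame at the zeros of the Higgs field. The counterterm is regular in the Higgs vacuum and at generic instantons.

\paragraph{Special unitary groups.}
For $SU(n\geq3)$ one has $I=\frac12\mathcal A\,c_3$, where $\mathcal A$ is the anomaly coefficient, equal to $1$ for the fundamental representation. With a fundamental scalar, the condition is $\mathcal A\in2\ZZ$.

For $SU(3)$ with \emph{no scalars}, $K=SO(4)\times PSU(3)$. An integral class of $BPSU(3)$ restricts to an integer polynomial in the simple roots $\alpha_1,\alpha_2$, and
\begin{equation}
27c_3=(2\alpha_1+\alpha_2)(\alpha_1-\alpha_2)(\alpha_1+2\alpha_2)
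\end{equation}
is primitive. This class does occur, as $c_3$ of the decuplet. Hence the anomaly is cancelled by a local functional of the curvatures alone if and only if $\mathcal A\in54\ZZ$.

By contrast, Witten's $SU(2)$ anomaly \cite{Witten82} has no local counterterm, whatever the scalars. Indeed $H^6(B\mathrm{Spin}(4)\times BSU(2);\ZZ)=0$, so every $\CS_\lambda$ vanishes on spin mapping tori.

\paragraph{Two-dimensional gravity.}
A net number $n$ of complex Weyl fermions has $I=-\frac n{24}e^2$, and $e^2$ generates $H^4(BSO(2);\ZZ)$. A local counterterm built from the metric exists if and only if $n\in24\ZZ$. It is given by \eqref{explicit} with $\sigma=(\nabla R,\nabla\Box R)$, where $R$ is the scalar curvature. The Taylor coefficients of $R$ are free coordinates on $V_k$, so $\sigma^{-1}(0)$ has codimension $4$.

\paragraph{Where the anomaly goes.}
In \cite{FR} the anomaly returns under changes of dressing field. Here it returns as vorticity. Appendix \ref{nec} attaches an integer to each cooriented sheet of $\Sigma$, namely the winding number of $s$ around it. On a generic family of fields over a closed surface, these integers add up to $\int I(\bs F)$. The same argument shows that $\lambda$ vanishes off $\Sigma$. So if $I\neq0$, the flat jet with vanishing scalars always lies in $\Sigma$, and there is no conflict with the nontriviality of anomalies in perturbation theory about that point. The counterterm is not unique, and we make no claim about the renormalizability or unitarity of the resulting theory.

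\appendix

\section{Generic jets define frames}\label{gen}

The next lemma is a quantitative version of the use of curvature invariants as coordinates \cite{BK}.

\begin{lemma}\label{frames}
Given $c$, for all large $k$ there is a closed invariant semialgebraic set $B\subset V_k$ of codimension $\geq c$ with two properties. The group $K$ acts freely on $V_k\setminus B$. The jet map $Q_\phi\to V_{k-1}$ is an immersion at every point whose $k$-jet is outside $B$.
\end{lemma}

\begin{proof}
Write $\tau_{\mu\nu}=|y|^2\delta_{\mu\nu}-y_\mu y_\nu$. For odd $q\geq3$, the part of $V_k$ of degree $q$ contains
\begin{gather*}
h=|y|^{q-3}(a\cdot y)\,\tau,\qquad A_\mu=|y|^{q-1}b_{\mu\nu}y^\nu\,t,\\
\varphi=|y|^{q-1}(a\cdot y)\,w,
\end{gather*}
for all $a\in\RR^m$, antisymmetric $b$, $t\in\mathfrak g$ and $w\in W$. So $K$ acts faithfully on each such part, and any element other than $1$ fixes a subspace of $V_{k-1}$ of codimension $\geq(k-3)/2$. The jets with nontrivial stabilizer in $V_{k-1}$ thus form a semialgebraic set of codimension $\geq(k-3)/2-\dim K$.

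Outside this set, a nonzero vector in the kernel of the differential of $Q_\phi\to V_{k-1}$ cannot be vertical. Write it as $\xi+\rho$, with $\xi$ horizontal of unit length and $\rho\in\mathrm{Lie}\,K$. Let $R_i$ be the symmetrized $i$-th covariant derivative of the scalar curvature, a function on $V_{i+2}$. For $0\le i\le k-3$ we get
\begin{equation}\label{killing}
R_{i+1}(\xi,\dots,\xi)+(\rho\cdot R_i)(\xi,\dots,\xi)=0 .
\end{equation}
The left side is a linear function of the part of $h$ of degree $i+3$, plus a polynomial in the lower parts. This linear function is nonzero. Indeed, for $h=u\tau$ with $u$ harmonic of degree $n=i+1$, the linearized curvature $\partial_\mu\partial_\nu h_{\mu\nu}-\Delta h_{\mu\mu}$ equals
\begin{equation*}
-\big[(n+m-1)(n+m)+(m-1)(4n+2m)-2n\big]u,
\end{equation*}
and we may take $u(\xi)\neq0$. For fixed $(\xi,\rho)$, the triangular system \eqref{killing} therefore has codimension $k-2$. The union over $(\xi,\rho)$ has codimension $\geq k-1-m-\dim K$. Let $B$ be the closure of the union of the two exceptional sets.
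\end{proof}

\section{Necessity of the criterion}\label{nec}

Assume (a). We first take $N$ trivial, and remove this restriction at the end.

Choose $B$ as in Lemma \ref{frames}, of codimension $\geq m+4$. In this appendix, ``regular'' means avoiding $\Sigma\cup B$. Put
\begin{equation*}
X_l=(V_l\setminus B)/K,\qquad Y_l=\big(V_l\setminus(\Sigma\cup B)\big)/K,
\end{equation*}
and let $j$ be the induced map from pairs $(\phi,x)$ to $X_l$. Since $V_l\setminus B$ is $(m+2)$-connected, $X_l$ has the cohomology of $BK$ in degrees $\le m+2$. Fix a connection $\theta$ on $V_k\setminus B\to X_k$. The local 1-form
\begin{equation}\label{betaprime}
\beta'=\beta-\int_M\Theta(\bs\omega,\bs j^*\theta)
\end{equation}
satisfies $\delta\beta'=\int_Mj^*I(F_\theta)$.

\paragraph{The form $\beta'$ is basic.}
Let $\zeta^\#$ be the vector field on $\Phi$ generated by $\zeta\in\mathrm{Lie}\,\G$. Since $j$ is invariant, $\delta\beta'$ is annihilated by all $\zeta^\#$. Since $\beta'$ is invariant, $\beta'(\zeta^\#)$ is therefore locally constant, and $\beta'$ vanishes on commutators.

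Commutators span $\mathrm{Lie}\,\G$. To see this, use a partition of unity to localize $\zeta$ in a trivializing chart, and let $\chi$ be a cutoff equal to $1$ near its support. The expression
\begin{equation*}
[\chi\partial_\mu,x^\mu\zeta]-[\chi x^\mu\partial_\mu,\zeta]\qquad(\text{no sum})
\end{equation*}
equals $\zeta$ for a gauge parameter, and $2\zeta$ for a vector field along $\partial_\mu$. Hence $\beta'(\zeta^\#)=0$ for all $\zeta$.

\paragraph{Descent to the space of jets.}
The following is a variant of the standard descent in the variational bicomplex \cite{Wald}. It uses a field-space connection of the kind found in \cite{KO,GHR}.

\begin{lemma}\label{descent}
For some $l$ there is an $(m+1)$-form $T$ on $Y_l$ with $\bs dT=I(F_\theta)$ and $\beta'=\int_Mj^*T$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\eta$ be a local $(r,s)$-form with $s\geq1$. Suppose that $r<m$ and $d\eta=0$, or that $r=m$ and $\int_M\eta=0$. We claim that $\eta=d\eta'$ with $\eta'$ local, which for $r=0$ means $\eta=0$.

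View $\eta$ as a differential operator in its first variation. On principal symbols, $d$ acts as the wedge product with the momentum. This Koszul complex is exact except in form degree $m$ and order $0$, and it splits equivariantly. Subtracting $d$ of local forms, we can lower the order until nothing is left when $r<m$. When $r=m$, an operator of order zero is left. It vanishes because its integral does for all variations, and because every regular jet occurs (Lemma \ref{transv}). Antisymmetrizing the primitive in the variations proves the claim.

\emph{Step 2.} A variation $\delta\phi$ changes the immersion $Q_\phi\to V_{k-1}$, with frames transported by $\bs\omega$. Project this change orthogonally onto the tangent spaces of the immersion. The result is a $K$-invariant vector field on $Q_\phi$, which descends to an element $\varpi(\delta\phi)\in\mathrm{Lie}\,\G$. The operator $\varpi$ is local and covariant, and $\varpi(\zeta^\#)=\zeta$. Put $\Pi\delta\phi=\delta\phi-\varpi(\delta\phi)^\#$. Then $\Pi^*$ preserves local forms and commutes with $d$.

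Let $\xi(\delta\phi)$ be the vector field on $M$ underlying $\varpi(\delta\phi)$. Given a local $(r,s)$-form $\eta$, define $\hat\eta$ on $M\times\Phi$ by evaluating $\eta$ on the projected vectors
\begin{equation*}
(v,\delta\phi)\mapsto\big(v+\xi(\delta\phi),\,\Pi\delta\phi\big).
\end{equation*}
Its $(r,s)$ component is $\Pi^*\eta$, and its other components have higher field-space degree. It comes from a jet bundle of finite order, is invariant under local automorphisms, and is annihilated by their generators $(-\xi,\zeta^\#)$. The orbits of local automorphisms on regular $l$-jets are the fibers of the submersion onto $Y_l$. So $\hat\eta$ is the pullback of a unique form on some $Y_l$.

Conversely, take any form pulled back from $Y_l$. Its component $\eta$ of lowest field-space degree is local. Contracting the form with $(-\xi,\zeta^\#)$ shows that $\eta$ is annihilated by all $\zeta^\#$, so $\Pi^*\eta=\eta$.

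\emph{Step 3.} Write $\beta'=\int_Mb$. As $\beta'$ is basic, $\int_M\hat b=\beta'$. The form $\mathcal R=I(F_\theta)-\bs d\hat b$ on $Y_l$ is closed, and its pullback has zero integral over $M$. Having degree $m+2$, that pullback starts in bidegree $(m,2)$. By Steps 1 and 2, its $(m,2)$ component equals $d\Pi^*\eta$ for a local $\eta$. So, with the appropriate sign for $\eta$, the form $\mathcal R-\bs d\hat\eta$ starts in bidegree $(m-1,3)$. This component is $d$-closed, and we can repeat the argument.

After finitely many steps, each of which may raise $l$, the remainder is zero. Let $T$ be the sum of $\hat b$ and of the corrections $\hat\eta$. The latter have no $(m,1)$ component, so $\int_Mj^*T=\beta'$.
\end{proof}

\paragraph{Integrality.}
Write $X=X_l$ and $Y=Y_l$. The pair $(I(F_\theta),T)$ defines a class $\kappa\in H^{m+2}(X,Y;\RR)$, with
\begin{equation}
\langle\kappa,z\rangle=\int_zI(F_\theta)-\int_{\partial z}T .
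\end{equation}
Up to a closed subset of higher codimension, $X\setminus Y$ is a union of connected submanifolds of codimension $m+2$, which we call sheets. By general position, $H_i(X,Y)=0$ for $i\leq m+1$, and $H_{m+2}(X,Y)$ is generated by one small transverse disc for each sheet.

\begin{lemma}\label{disc}
For each sheet there is a family of fields over a disc $D\subset\RR^2$ such that $j:D\times M\to X$ leaves $Y$ at exactly one point. That point is interior, and $j$ is transverse to the sheet there.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the vector space of polynomial fields on $\RR^m$ of degree $\leq2l+1$. Let $\mathcal P_0\subset\mathcal P$ consist of those whose $l$-jet at $0$ maps to the sheet. It is a submanifold of codimension $m+2$. For $\phi\in\mathcal P_0$, differentiating $j(\phi,x)$ at $x=0$ gives a linear map $\nu_\phi$ from $\RR^m$ to the normal space of the sheet. We show that some $\nu_\phi$ is injective.

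Suppose not. On an open subset of $\mathcal P_0$ the kernel has constant dimension, so we can choose a smooth nonzero $\xi(\phi)\in\ker\nu_\phi$. The vector field $\phi\mapsto\partial_{\xi(\phi)}\phi$ is tangent to $\mathcal P_0$, and its flow lines consist of translates of a single field. Hence every $\phi$ in that open set also meets the sheet at some $x\neq0$.

But for $x\neq0$, the $l$-jets of an element of $\mathcal P$ at $0$ and at $x$ can be prescribed independently. The pairs $(\phi,x)$ for which both map to the sheet thus form a manifold of dimension
\begin{equation*}
\dim\mathcal P+m-2(m+2)<\dim\mathcal P_0 .
\end{equation*}
Its projection cannot cover an open subset of $\mathcal P_0$, a contradiction.

Now take $\phi$ with $\nu_\phi$ injective. It is regular on a small punctured ball. By Lemma \ref{transv}, its germ extends to a field on $M$ that is regular except at one point. Add two variations that complete the image of $\nu_\phi$ to the whole normal space, and take $D$ small.
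\end{proof}

For this family, $j_*[D\times M]$ is the class of a transverse disc, up to sign. By \eqref{curv}, \eqref{betaprime} and Lemma \ref{descent},
\begin{equation}
\langle\kappa,j_*[D\times M]\rangle=\int_D\Omega-\int_{\partial D}\beta .
\end{equation}
This is an integer, since both terms equal $\hol(\partial D)$ modulo $\ZZ$. So $\kappa$ is an integral class. Let $\lambda$ be its image in $H^{m+2}(X;\ZZ)=H^{m+2}(BK;\ZZ)$. The real image of $\lambda$ is $I$.

\paragraph{Holonomy.}
Since $\kappa$ is integral, $T$ extends to a real cochain on $X$ whose coboundary differs from $I(F_\theta)$ by an integer cocycle representing $\kappa$. Modulo $\ZZ$, this cochain is a differential character with curvature $I(F_\theta)$ and class $\lambda$. Such a character is unique \cite{CS}, because
\begin{equation*}
H^{m+1}(X;\RR)=H^{m+1}(BK;\RR)=0 .
\end{equation*}
It is therefore the Cheeger-Simons character of $(\lambda,\theta)$. For a regular path we obtain, modulo $\ZZ$,
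\begin{align*}
\hol(\Gamma)=\int_\Gamma\beta&=\int_{M_\Gamma}\big(j^*T+\Theta(\bs\omega,\bs j^*\theta)\big)\\
&=\CS_\lambda(M_\Gamma).
\end{align*}
Both sides are continuous in $\Gamma$. Any path from $\phi$ to $\phi^a$ can be approximated by regular ones with the same $a$, by first perturbing $\phi$ and then the interior of the path. This proves \eqref{crit}.

\paragraph{General $N$.}
Adjoin scalars in a faithful representation of $G$, on which neither $\LL$ nor $s$ depends. The jet space $V=V_l$ becomes $V\times V'$, the defect locus becomes $\Sigma\times V'$, and the group becomes $\tilde K=SO(m)\times G$. The preceding argument applies and gives an integral class $\kappa$.

Removing $B$ does not affect cohomology in degrees $\le m+2$, and $V'$ is contractible. So $\kappa$ lies in $H^{m+2}_{\tilde K}(V,V\setminus\Sigma;\ZZ)$. The pair $(V,V\setminus\Sigma)$ has no cohomology below degree $m+2$. By the Serre spectral sequence,
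\begin{align*}
H^{m+2}_{\tilde K}(V,V\setminus\Sigma;\ZZ)&=H^{m+2}(V,V\setminus\Sigma;\ZZ)^{\tilde K}\\
&=H^{m+2}_{K}(V,V\setminus\Sigma;\ZZ),
\end{align*}
where we used that $N$ acts trivially on $V$. Hence $\lambda$ is pulled back from $BK$, and (b) follows by naturality of Chern-Simons invariants.

If $\Sigma$ has codimension $\geq m+3$, this relative group is zero. Then $\lambda=0$, which proves (iii). \qed

\section{Smooth extension to all fields}\label{smooth}

Assume $\Sigma\neq\emptyset$. Let $b$ be the coefficient function of $\beta$ on $V_l\setminus\Sigma$, and use invariant norms. With $r(v)=\min\{1,\mathrm{dist}(v,\Sigma)\}$, put
\begin{align*}
\mu(v)&=\frac1{r(v)}+\max_{i\leq1/r(v)}|\partial^ib(v)|,\\
\ell(v)&=\inf_{v'\notin\Sigma}\Big(|v-v'|+\frac1{\mu(v')}\Big).
\end{align*}
The function $\ell$ is invariant and 1-Lipschitz. It vanishes exactly on $\Sigma$, and $\ell\leq1/\mu$ off $\Sigma$. So each derivative of $b$ is $O(1/\ell)$ on bounded sets.

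Every closed subset of Euclidean space has a regularized distance function. This function is smooth off the set and comparable to the distance, and its $i$-th derivatives are $O(\mathrm{dist}^{1-i})$ \cite{Stein}. Take that of the graph of $\ell$, restrict it to $V_l\times\{0\}$, and average over $K$. This gives an invariant function $\tilde\ell$, smooth off $\Sigma$ and comparable to $\ell$, with $|\partial^i\tilde\ell|\leq C_i\ell^{1-i}$. Let $\chi$ be an invariant smooth cutoff, equal to $1$ near $\Sigma$ and supported in the given neighborhood. Define
\begin{equation}
f=\chi\,\tilde\ell^{-m-1}.
\end{equation}

Consider a smooth family $\phi_t$ over a compact ball, and let $\varepsilon(t)$ be the minimum of $\ell(\bs j)$ over $M$ for the field $\phi_t$. The jets stay in a bounded set and are uniformly Lipschitz in $(t,x)$. So $\varepsilon$ is Lipschitz, and it vanishes exactly at the irregular fields.

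For small $\varepsilon>0$, one has $\ell(\bs j)\leq C\varepsilon$ and $\chi=1$ on a ball of radius $\varepsilon$ in $M$ around a minimum point. Hence $\mathcal S\geq c/\varepsilon$ for some $c>0$. On the other hand, each $t$-derivative of $\mathcal S$ and of $\beta$ is bounded by a power of $1/\varepsilon$. Since
\begin{equation}
\nabla\Psi=(-\delta\mathcal S+2\pi i\beta)\,\Psi ,
\end{equation}
each covariant derivative of $\Psi$ is $O(\varepsilon^{-p}e^{-c/\varepsilon})$ for some $p$. All of them therefore vanish to infinite order at the irregular fields, and the extension of $\Psi$ by zero is smooth. This proves (ii). \qed

\end{document}
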